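\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\SG}{{\mathfrak{S}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Optimal multiplicity of realizing immersions]{The optimal multiplicity of immersions realizing homology classes up to cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grant, Sz\H ucs and Terpai proved that, up to cobordism, every mod $2$ homology class of a closed manifold is realized by an immersion. We determine how many sheets of the immersion must be allowed to meet at a point, for classes of codimension $k$ in manifolds of dimension at most $n$. For $k=2$ the answer is the least $r$ with $n<2^{2r+1}+2^r-1$. For each $k\geq 3$ it is asymptotic to $(\log_2 n)^{k-1}/(k\cdot k!)$.
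\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Steenrod, Thom \cite{Thom} proved that every $\Z_2$-homology class is the image of the fundamental class of a closed manifold. When the class lies in a smooth manifold, one would like the realizing map to be as simple as possible. In codimension $k>1$ it cannot always be an embedding \cite{Thom}, nor even an immersion, as Grant and Sz\H ucs showed \cite{GrantSzucs}. For recent results on integral classes see \cite{CrowleyGrant}.

Grant, Sz\H ucs and Terpai \cite{GST} allowed the ambient manifold to change by a cobordism. Consider pairs $(M,\alpha)$, where $M$ is a closed smooth manifold and $\alpha\in H^k(M;\Z_2)$. Two pairs are \emph{cobordant} if they define the same element of the bordism group $\mathfrak N_*(K(\Z_2,k))$. A map $f:V\to M$ of a closed manifold \emph{realizes} the pair if $f_*[V]$ is Poincar\'e dual to $\alpha$. The main theorem of \cite{GST} says that every pair is cobordant to one realized by an immersion. We ask how complicated the self-intersections of that immersion have to be.

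\par
{\sc Definition:} The \emph{multiplicity} of an immersion is the largest number of preimages of a point. For $n\geq k\geq 2$ let $\mu_k(n)$ be the least $r$ such that every pair $(M,\alpha)$ with $\dim M\leq n$ and $\alpha\in H^k(M;\Z_2)$ is cobordant to a pair realized by an immersion of multiplicity at most $r$.
\par

The main theorem of \cite{GST} and general position give $\mu_k(n)\leq n/k$, and the second theorem of \cite{GST} implies that $\mu_k(n)\to\infty$. We know of no better bounds in the literature. We compute $\mu_2(n)$ exactly, and for each $k\geq3$ we show that
$$
\mu_k(n)\sim\frac{(\log_2n)^{k-1}}{k\cdot k!}.
$$

The lower bound for $k\geq 3$ is a quantitative form of the dimension count used in \cite{Thom,GrantSzucs,GST}. An upper bound of the right order of magnitude is also short. Most of the work goes into the constant. For this we prove that almost every form of degree $k\geq3$ over $\Z_2$ is a sum of asymptotically as few products of linear forms as counting permits (Theorem \ref{thm:forms}).

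\section{Realization by immersions of bounded multiplicity}\label{sec:basic}

\begin{thm}\label{thm:main}
Let $n\geq k\geq2$.
\begin{enumerate}[(a)]
\item $\mu_2(n)$ is the least $r\geq1$ such that $n<2^{2r+1}+2^r-1$.
\item If $k\geq3$ is fixed and $n\to\infty$, then
$$
\mu_k(n)=\bigl(1+o(1)\bigr)\frac{(\log_2n)^{k-1}}{k\cdot k!}.
$$
\item Up to cobordism, every pair of dimension at most $n$ is realized by a union of at most $\mu_k(n)$ embedded submanifolds, each a transverse intersection of $k$ hypersurfaces. Moreover $\mu_k(n)\leq\binom{d+k-2}{k-1}$, where $d=\lfloor\log_2(n+1)\rfloor$.
\end{enumerate}
\end{thm}

For example, in codimension two embeddings suffice up to cobordism through dimension $8$, double points through dimension $34$ and triple points through dimension $134$, and none of these ranges can be extended.

From now on (co)homology has coefficients $\Z_2$ and logarithms have base $2$. We write $K=K(\Z_2,k)$ and denote its fundamental class by $\iota$. A \emph{form} is a homogeneous polynomial over $\Z_2$, of degree $k$ unless stated otherwise. The forms in $d$ variables are the elements of $H^k((\R P^\infty)^d)$, a space of dimension $N_d=\binom{d+k-1}{k}$. A cohomology operation $P\in H^*(K)$ therefore assigns to a form $f$ a polynomial $P(f)$, and this commutes with linear substitutions of the variables. Put
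$$
\Delta_r=\sum_{a=1}^r x_{a1}x_{a2}\cdots x_{ak}\in H^k\bigl((\R P^\infty)^{kr}\bigr).
$$
Thus $P(\Delta_r)=0$ exactly when $P$ vanishes on all sums of $r$ products of linear forms. The next statement translates Theorem \ref{thm:main} into algebra.

\begin{prop}\label{prop:reduction}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\mu_k(n)\leq r$;
\item $P(\Delta_r)\neq0$ for every nonzero $P\in H^*(K)$ of degree at most $n$;
\item every pair of dimension at most $n$ is cobordant to one realized by a union of $r$ transverse intersections of $k$ hypersurfaces.
\end{enumerate}
\end{prop}

\begin{proof}
If (ii) holds, then $\Delta_r:(\R P^\infty)^{kr}\to K$ is onto in homology up to degree $n$, and hence in unoriented bordism up to degree $n$ \cite{ConnerFloyd}. So every pair is cobordant to one whose class is a sum of $r$ products of one-dimensional classes. Representing the latter by hypersurfaces in general position gives (iii). Clearly (iii) implies (i).

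Assume (i), and let $P\neq0$ be homogeneous of degree at most $n$. By Thom's theorem there is a pair with $\langle P,\alpha_*[M]\rangle=1$. This number is a cobordism invariant, so we may suppose that $\alpha$ is realized by an immersion of multiplicity at most $r$. A thin immersed tubular neighbourhood has the same multiplicity. The Pontryagin--Thom construction of \cite{KS} then factors $\alpha$ as
$$
M\to\Gamma_rMO(k)\subset\Gamma MO(k)\overset{u}{\to}K.
$$
Here $\Gamma=\Omega^\infty S^\infty$ is taken in its configuration space model, $\Gamma_r$ consists of the configurations of at most $r$ points, and $u$ is the infinite loop map extending the Thom class. The image of $H_*(\Gamma_rMO(k))$ in $H_*(\Gamma MO(k))$ lies in the span of the Pontryagin products of at most $r$ classes $Q^{i_1}\cdots Q^{i_s}x$, where $s\geq0$, $x\in\overline H_*(MO(k))$ and the $Q^i$ are the Kudo--Araki operations \cite[Part I, \S4]{CLM}.

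These operations vanish on $\overline H_*(K)$. Indeed, the structure map $S^\infty\times_{\Z_2}K^2\to K$ pulls $\iota$ back to the transfer of $\iota\otimes1$. The image of the transfer is an ideal closed under the Steenrod squares, so it contains the pullback of all of $\overline H^*(K)$. It annihilates the classes $e_i\otimes x\otimes x$ that define the operations.

Consequently $\alpha_*[M]$ comes from $H_*(MO(k)^r)$ under the sum of the $r$ Thom classes. The map $(\R P^\infty)^k\to BO(k)\to MO(k)$ is onto in homology and pulls the Thom class back to $x_1\cdots x_k$. Hence $\alpha_*[M]$ lies in the image of $(\Delta_r)_*$, and $P(\Delta_r)\neq0$.
\end{proof}

Recall Serre's description of $H^*(K)$, written in the Milnor basis \cite{Serre,Milnor,Kraines}. For a multiset $I$ of $k$ nonnegative integers put $c_I=Sq(r_1,r_2,\dots)\iota$, where $r_i$ is the multiplicity of $i$ in $I$. This class has degree $\sum_{i\in I}2^i$. One has $c_{I+1}=c_I^2$, and $H^*(K)$ is the polynomial ring on the $c_I$ with $0\in I$. Equivalently, the squarefree monomials in all the $c_I$ form a basis. Let $v$ be a vector over a field of characteristic $2$, and let $\Phi$ square each coordinate. By Milnor's formula $x\mapsto\sum_i x^{2^i}t_i$ for the coaction on one-dimensional classes,
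\begin{equation}\label{eq:milnor}
f\Bigl(\sum_{i\geq0}t_i\Phi^iv\Bigr)=\sum_Ic_I(f)(v)\prod_{i\in I}t_i
\end{equation}
for every form $f$.

\begin{lem}\label{lem:detect}
Let $P\in H^*(K)$ be nonzero and homogeneous of degree at most $n$, and let $m=\lfloor\log n\rfloor$.
\begin{enumerate}[(a)]
\item If $d>m$ is coprime to $k$, then the proportion of forms $f$ in $d$ variables with $P(f)=0$ is at most $d^k2^{m+1-d}$.
\item If $P$ vanishes on all forms in $d$ variables, then $\deg P\geq2^{d+1}-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $v\in\F_{2^d}^{\,d}$ whose coordinates are a basis of $\F_{2^d}$ over $\Z_2$. Then $\Phi^dv=v$, and the vectors $\Phi^iv$, $i\in\Z_d$, are linearly independent. So $f$ is determined by the coefficients $a_I\in\F_{2^d}$ of $f(\sum_{i\in\Z_d}t_i\Phi^iv)$. They are indexed by the $k$-element multisets in $\Z_d$ and satisfy $a_{I+1}=a_I^2$. As $d$ is coprime to $k$, translation acts freely on these multisets. Choose a representative containing $0$ in each of the $N_d/d$ orbits. There are $2^{N_d}$ forms, so for uniformly random $f$ the coefficients of the representatives are independent and uniform in $\F_{2^d}$.

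Now $P$ is a sum of distinct squarefree monomials in the $c_I$ with $I\subset[0,m]$. Such an $I$ equals $I_0+s$ for a unique representative $I_0$ and a unique $s\in\Z_d$, and $s\in[0,m]$ because $0\in I_0$. By \eqref{eq:milnor}, $c_I(f)(v)=a_{I_0}^{2^s}$. Distinct squarefree monomials thus become distinct monomials in the $a_{I_0}$. Hence $P(f)(v)$ is a nonzero polynomial in at most $d^k$ variables, of degree less than $2^{m+1}$ in each. The Schwartz--Zippel lemma gives the bound.

(b) By (a) there is a form $f$ with $P(f)\neq0$. Take one in the least possible number $d'>d$ of variables. Then $P(f)$ restricts to zero on every hyperplane defined over $\Z_2$, so it is divisible by all $2^{d'}-1$ nonzero linear forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The first assertion is contained in Proposition \ref{prop:reduction}. If $P\neq0$ has degree at most $n$, then by Lemma \ref{lem:detect}(b) it is nonzero on some form in $d=\lfloor\log(n+1)\rfloor$ variables. That form is a sum of $\binom{d+k-2}{k-1}$ terms, each a monomial of degree $k-1$ times a linear form. Now apply Proposition \ref{prop:reduction}.
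\end{proof}

\section{Realization in codimension two}

Let $k=2$ and $r\geq1$. Put $n_\pm=2^{2r+1}\pm2^r-1$ and
$$
q^+=\Delta_r=\sum_{a=1}^rx_ay_a,\qquad q^-=q^++x_1^2+y_1^2,\qquad q=q^++z^2.
$$
By Proposition \ref{prop:reduction}, Theorem \ref{thm:main}(a) is the case of the plus sign in the following statement. The relations $\Omega^\pm$ in its proof are known from the invariant theory of the orthogonal groups \cite{KMS}. What we need is that no relation has smaller degree.

\begin{prop}
The least degree of a nonzero $P\in H^*(K)$ with $P(q^\pm)=0$ is $n_\pm$.
\end{prop}

\begin{proof}
Let $P\neq0$ be homogeneous with $P(q^\pm)=0$. By the classification of quadratic forms over $\Z_2$, every form in $2r+1$ variables is obtained from $q$ by a linear substitution. So if $P(q)=0$, Lemma \ref{lem:detect}(b) gives $\deg P\geq2^{2r+2}-1>n_\pm$.

Suppose that $P(q)\neq0$, and let $\ell$ run over the linear forms in the $x_a,y_a$. For $\ell\neq0$ the restriction of $q$ to $\ell=0$ is equivalent to $z^2+\sum_{a\geq2}x_ay_a$, which is a substitution of both $q^+$ and $q^-$. Hence $\ell$ divides $P(q)$. The restriction of $q$ to $z=\ell$ is $q^++\ell^2$. Its Arf invariant shows that it is equivalent to $q^\pm$ for $2^{2r-1}\pm2^{r-1}$ choices of $\ell$. By \eqref{eq:milnor}, $P(q)$ contains only even powers of $z$, so it is divisible by $(z+\ell)^2$ for each of these $\ell$. Altogether
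$$
\deg P\geq(2^{2r}-1)+2(2^{2r-1}\pm2^{r-1})=n_\pm.
$$

It remains to construct relations of these degrees. Write $\xi_i=c_{\{0,i\}}$, so that $c_{\{i,j\}}=\xi_{j-i}^{2^i}$ for $i\leq j$. Let $D\in\Z_2[\xi_0,\dots,\xi_{2r}]$ be the half-discriminant of the quadratic form
$$
\sum_{0\leq i\leq j\leq2r}c_{\{i,j\}}t_it_j.
$$
It has degree $2(1+2+\dots+2^{2r})=n_++n_-$. For a form $f$ in $2r+1$ variables, \eqref{eq:milnor} shows that $D(f)(v)$ is the half-discriminant of $f$ times $\det(v,\Phi v,\dots,\Phi^{2r}v)^2$. Therefore $D(q)\neq0$ and $D(q^+)=D(q^-)=0$.

Let $U\subset\overline\F_2^{\,2r}$ be the dense open set where $v,\Phi v,\dots,\Phi^{2r-1}v$ are independent. Define $\varphi^\pm:U\to\overline\F_2^{\,2r+1}$ by $\varphi^\pm(v)=(\xi_i(q^\pm)(v))_{0\leq i\leq2r}$. Suppose that $\varphi^\epsilon(v)=\varphi^{\epsilon'}(v')$. Then the surjections
$$
t\mapsto\sum_{i=0}^{2r}t_i\Phi^iv\qquad\text{and}\qquad t\mapsto\sum_{i=0}^{2r}t_i\Phi^iv'
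$$
pull $q^\epsilon$ and $q^{\epsilon'}$ back to the same quadratic form, and the kernel of each is the radical of its polar form. So there is an isometry $g$ from $q^\epsilon$ to $q^{\epsilon'}$ with $g\Phi^iv=\Phi^iv'$ for $0\leq i\leq2r$. It commutes with $\Phi$ on a basis, so it is defined over $\Z_2$. Hence $\epsilon=\epsilon'$, and $v$ determines $v'$ up to finitely many choices.

The images of $\varphi^+$ and $\varphi^-$ are thus disjoint constructible sets of dimension $2r$. Their closures are distinct irreducible hypersurfaces defined over $\Z_2$. The equations $\Omega^\pm\in\Z_2[\xi_0,\dots,\xi_{2r}]$ of these hypersurfaces satisfy $\Omega^\pm(q^\pm)=0$, and $\Omega^+\Omega^-$ divides $D$. Since $\deg\Omega^\pm\geq n_\pm$ and $\deg D=n_++n_-$, both inequalities are equalities.
\end{proof}

\section{Realization in higher codimensions}

The following theorem is proved in Sections \ref{sec:matrices} and \ref{sec:forms}.

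\begin{thm}\label{thm:forms}
Fix $k\geq3$ and $\varepsilon>0$, and let $r\geq(1+\varepsilon)d^{k-1}/(k\cdot k!)$. Substitute independent uniformly random linear forms in $d$ variables into $\Delta_r$. The total variation distance between the resulting form and a uniformly random form tends to $0$ as $d\to\infty$. In particular, almost all forms in $d$ variables are sums of $r$ products of linear forms.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $m=\lfloor\log n\rfloor$. Choose $d=m+O(\log m)$ coprime to $k$ with $d^k2^{m+1-d}\leq1/2$, and put $r=\lceil(1+\varepsilon)d^{k-1}/(k\cdot k!)\rceil$. By Lemma \ref{lem:detect}(a), a nonzero $P$ of degree at most $n$ is nonzero on at least half of the forms in $d$ variables. For large $n$, more than half of the forms are sums of $r$ products, by Theorem \ref{thm:forms}. Hence $P(\Delta_r)\neq0$, and $\mu_k(n)\leq r$ by Proposition \ref{prop:reduction}.

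For the lower bound let $r=\mu_k(n)$, and let $d$ be the largest integer with $k2^dN_d\leq n$. Then $d\sim\log n$. The $2^{N_d}$ squarefree monomials in the $c_I$ with $I\subset[0,d-1]$ have degree at most $n$. By Proposition \ref{prop:reduction} their values on $\Delta_r$ are linearly independent polynomials of degree at most $n$ in $kr$ variables. So $2^{N_d}\leq(n+1)^{kr}$, that is,
$$
r\geq\frac{N_d}{k\log(n+1)}=\bigl(1+o(1)\bigr)\frac{(\log n)^{k-1}}{k\cdot k!}.\qedhere
$$
\end{proof}

{\sc Remark:} For $k=2$ this count gives only about $\frac14\log n$, whereas $\mu_2(n)\sim\frac12\log n$. Thus the dimension count is asymptotically sharp precisely when $k\geq3$.

\section{Random matrices invariant under row operations}\label{sec:matrices}

The proof of Theorem \ref{thm:forms} combines invariance under the general linear group with restriction to fewer variables. Symmetry and nesting are used in this spirit in the proofs that Reed--Muller codes achieve capacity \cite{KKMPSU,ReevesPfister,AbbeSandon}. A related problem about sums of random evaluation vectors is studied in \cite{ASW}.

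We write $H$ for Shannon entropy and $I(\,\cdot\,;\,\cdot\,)$ for mutual information. If $W$ is a finite vector space over $\Z_2$, we regard the elements of $W^m$ as matrices with $m$ rows. The group $GL_m=GL_m(\Z_2)$ acts on them by row operations. The first $i$ rows of a matrix $Z$ are denoted by $Z^i$. The first lemma is a version of the well-known spectral gap of the Grassmann graph.

\begin{lem}\label{lem:gap}
Let $F,G:W^m\to\R$, where $F$ is $GL_m$-invariant and $G$ does not depend on the last row. Then, for the uniform measure,
$$
\E(F-\E F)^2\leq2\,\E(F-G)^2\qquad\text{and}\qquad\E|F-\E F|\leq4\,\E|F-G|.
$$
\end{lem}

\begin{proof}
The Fourier coefficients $\hat F(u)$, $u\in(W^*)^m$, are constant on $GL_m$-orbits. At least half of the elements of a nonzero orbit have a nonzero last row, and $\hat G$ vanishes on those. Parseval's identity gives the first inequality.

Let $Z,Z''$ be independent and uniform, and obtain $Z'$ from $Z$ by resampling the last row. If $F$ is an indicator function, the first inequality, with $G$ the average of $F$ over the last row, reads
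$$
\E|F(Z)-F(Z'')|\leq2\,\E|F(Z)-F(Z')|.
$$
Integrating over level sets extends this to every invariant $F$. The left side is at least $\E|F-\E F|$, and the right side is at most $4\,\E|F-G|$.
\end{proof}

The second lemma is of de Finetti type. It says that if two rows are nearly independent given the others, then the matrix behaves like a mixture of matrices with independent rows, uniform in a subspace.

\begin{lem}\label{lem:finetti}
For every $\kappa>0$ there are an integer $j$ and a number $\theta>0$ with the following property. Let $Z$ be a random matrix with rows $Z_1,\dots,Z_{m+1}\in\Z_2^R$. Suppose that its law is invariant under $GL_{m+1}$ and under a group $\SG$ of permutations of the columns, and that
$$
H(Z_m\mid Z^{m-1})\geq R-\kappa,\qquad I(Z_m;Z_{m+1}\mid Z^{m-1})\leq\theta.
$$
If $\PP(Z^m\in\mathcal E)\geq9/10$, then there is a subspace $W\subset\Z_2^R$ of codimension at most $j$ such that at least half of $W^m$ lies in $\mathcal E$ and the orbit $\SG W$ has at most $2^{jm+1}$ elements.
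\end{lem}

\begin{proof}
In this proof $o(1)$ refers to $\theta\to0$, uniformly in all other data. We write $\|\cdot\|$ for the $\ell^1$-norm and $\upsilon_W$ for the uniform measure on $W$.

We first check that a probability measure $\nu$ on $\Z_2^R$ for which $\tau=\|\nu*\nu-\nu\|$ is small lies within $O(\tau)$ of some $\upsilon_W$. Each Fourier coefficient $\hat\nu(\lambda)$ is within $2\tau$ of $0$ or $1$. The set $\Lambda$ where it is near $1$ is a subspace, because $1-\hat\nu(\lambda+\lambda')\leq(1-\hat\nu(\lambda))+(1-\hat\nu(\lambda'))$. In the convolution algebra the binomial series defines the element
$$
\tfrac12\Bigl(1+(2\nu-1)\bigl(1+4(\nu^2-\nu)\bigr)^{-1/2}\Bigr).
$$
It is within $O(\tau)$ of $\nu$. Its Fourier transform is the indicator of $\Lambda$, so it equals $\upsilon_{\Lambda^\perp}$.

For $i=m-1,m$ let $\nu_i$ be the conditional law of $Z_{m+1}$ given $Z^i$. Let $W_i=W_i(Z^i)$ be the subspace with $\|\nu_i-\upsilon_{W_i}\|<1/2$. There is at most one such subspace, and if there is none we put $W_i=\Z_2^R$. The function $W_m$ is $GL_m$-invariant and $\SG$-equivariant.

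Given $Z^{m-1}$, each of $Z_m$, $Z_{m+1}$ and $Z_m+Z_{m+1}$ has law $\nu_{m-1}$. By Pinsker's inequality, $\E\|\nu_m-\nu_{m-1}\|$ and $\E\|\nu_{m-1}*\nu_{m-1}-\nu_{m-1}\|$ are both $o(1)$. Hence with probability $1-o(1)$ we have $W_m=W_{m-1}$ and $\|\nu_{m-1}-\upsilon_{W_{m-1}}\|=o(1)$. Let $p(z,W)$ be the law of $(Z^m,W_m)$. Let $q(z,W)$ be the law of $((Z^{m-1},\zeta),W_{m-1})$, where $\zeta$ is uniform in $W_{m-1}$. We have shown that $\|p-q\|=o(1)$.

In particular $Z_m\in W_m$ with probability $1-o(1)$. By invariance, $\PP(Z^m\notin(W_m)^m)\leq2\,\PP(Z_m\notin W_m)=o(1)$. Apply Lemma \ref{lem:gap} on each $W^m$ to $F=\sqrt{p(\cdot,W)}$ and $G=\sqrt{q(\cdot,W)}$. With $c_W=\E F$ we get
$$
\sum_W\sum_{z\in W^m}\bigl(\sqrt{p(z,W)}-c_W\bigr)^2\leq2\|p-q\|=o(1).
$$
By the Cauchy--Schwarz inequality, $p$ is therefore within $o(1)$ of the law $\PP(W_m=W)\,\upsilon_{W^m}(z)$.

Give each $W$ the weight $\PP(W_m=W)$. The subspaces with $\upsilon_{W^m}(\mathcal E)<1/2$ have total weight at most $1/5+o(1)$. Those for which $W_m(z)=W$ holds on less than half of $W^m$ have weight $o(1)$. Finally $\nu_{m-1}(W_{m-1})\geq1/2$, so $H(\nu_{m-1})\leq R+1-\frac12\operatorname{codim}W_{m-1}$ and $\E\operatorname{codim}W_{m-1}\leq2\kappa+2$. For $j\geq10(\kappa+1)$ the subspaces of codimension greater than $j$ thus have weight at most $1/5+o(1)$.

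If $\theta$ is small, some $W$ has none of these three defects. For $W'\in\SG W$ the sets $\{z:W_m(z)=W'\}$ are disjoint, and each has density at least $2^{-jm-1}$ among all $m\times R$ matrices. This bounds the orbit.
\end{proof}

\section{Sums of random products of linear forms}\label{sec:forms}

Fix $k\geq3$. Throughout this section $d\to\infty$, and $r/d^{k-1}$ stays between two positive constants. An event is \emph{likely} if its probability tends to $1$.

Let $x_1,x_2,\dots$ be independent uniform $2d\times k$ matrices over $\Z_2$, which we call \emph{blocks}. The columns of $x_a^m$ are linear forms in $m$ variables, and $\pi(x_a^m)$ denotes their product. We also regard a block as the linear map $e\mapsto x_ae$ on $\Z_2^k$. Given a decomposition $\Z_2^k=E\oplus E'$, put $t_a=x_a|_{E'}$ and
$$
T_r^m=\sum_{a\leq r}\pi(x_a^m),\qquad S_r^m=(x_a^m|_E)_{a\leq r},\qquad O_r^m=\Bigl(T_r^m,\ S_r^m,\ \sum_{a\leq r}x_a^m\Bigr).
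$$
One should think of $O_r^m$ as an observation and of the $t_a$ as hidden. Note that $O_r^{m-1}$ is a function of $O_r^m$. Theorem \ref{thm:forms} concerns $T_r^d$; the subspace $E$ is there to permit an induction.

The main step is a dichotomy. Either the observation says almost nothing about $t_1$, or, after a slight change of $r$ and $d$, it almost determines one more column of each block.

\begin{prop}\label{prop:dichotomy}
Let $E'\neq0$, fix $0<\gamma<1/2$, and put $r'=r-\lfloor\gamma r\rfloor$. For large $d$ at least one of the following holds:
\begin{enumerate}[(i)]
\item $I(t_1^d;O_r^d)\leq\gamma d$;
\item $H(x_1^me\mid O_{r'}^m)\leq\gamma d$ for some nonzero $e\in E'$ and some $m\in[d,(1+\gamma)d]$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that both fail for arbitrarily large $d$. We draw a second candidate $y$ for $t_1$ from its conditional law given the observation. Lemma \ref{lem:finetti} ties $y$ to the blocks by boundedly many linear relations. A Fourier estimate then shows that a matrix $y$ produced by these relations is too random to be such a candidate. Put $\eta=\gamma/20$. Implied constants in this proof may depend on $\gamma$.

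\medskip
\emph{Step 1: choosing the number of rows.}
The functions $J(m)=I(t_1^m;O_r^m)$ and $J_e(m)=I(x_1^me;O_{r'}^m)$, $0\neq e\in E'$, are nondecreasing and at most $2kd$. Call $m$ \emph{regular} if none of them increases by more than $\sqrt d$ from $m-1$ to $m$. All but $O(\sqrt d)$ values of $m$ are regular.

The number $J(m)$ is the mean of the information density
$$
F_m=\log\frac{\PP(t_1^m\mid O_r^m)}{\PP(t_1^m)},
$$
where the probabilities are evaluated at the values actually taken. This is a $GL_m$-invariant function of the uniform matrix $X^m=(x_1^m,\dots,x_r^m)$. Since $2^{F_{m-1}}$ has mean $1$ under the product of the laws of $t_1^m$ and $O_r^m$, we have $\E\,2^{F_{m-1}-F_m}\leq1$. The positive part of $F_{m-1}-F_m$ therefore has mean at most $1$, and $\E|F_m-F_{m-1}|\leq J(m)-J(m-1)+2$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:conc}
\E|F_m-J(m)|=O(\sqrt d)\qquad\text{for regular }m.
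\end{equation}
The same argument applies to $J_e$. As (ii) fails, for regular $m\in[d,(1+\gamma)d]$ it is likely that
\begin{equation}\label{eq:diffuse}
\PP(x_1^me\mid O_{r'}^m)\leq2^{-\gamma d/2}\qquad\text{for all nonzero }e\in E'.
\end{equation}

For some $\delta=\delta(\gamma,k)>0$ there is a subinterval of $[d,(1+\gamma)d]$ of length $4\delta d$ on which $J$ increases by at most $\eta d$. Choose a regular $\bar m$ in its last quarter. Given the blocks, draw $y$ from the conditional law of $t_1^{\bar m}$ given $O_r^{\bar m}$. Then $(y^m,O_r^m)$ has the same law as $(t_1^m,O_r^m)$ for every $m\leq\bar m$.

The matrix $Z=(X^{\bar m},y)$ has $R=kr+\dim E'$ columns. Its law is invariant under $GL_{\bar m}$ and under the group $\SG$ of permutations of the blocks $2,\dots,r$. The numbers $\kappa_m=R-H(Z_m\mid Z^{m-1})$ are nonnegative, their sum is $R\bar m-H(Z)=J(\bar m)\leq2kd$, and
$$
\kappa_{m+1}-\kappa_m=I(Z_m;Z_{m+1}\mid Z^{m-1})\geq0.
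$$
In the first half of our subinterval we thus have $\kappa_{m+1}\leq3k/\delta$, and $\kappa_{m+1}-\kappa_m\leq1/\sqrt d$ with $O(\sqrt d)$ exceptions. Fix a regular $m$ there which is not an exception. Lemma \ref{lem:finetti} applies to $Z^{m+1}$, with a constant $j$.

From now on all matrices are truncated to $m$ rows and the superscript is dropped. We write $O=O_r^m$ and $J=J(m)$. As (i) fails, $J>\gamma d$.

\medskip
\emph{Step 2: the linear relations.}
Write a vector $\lambda\in\Z_2^R$ as $(\lambda_1,\dots,\lambda_r;\lambda_y)$ with $\lambda_a\in\Z_2^k$ and $\lambda_y\in E'$, so that $Z\lambda=\sum_ax_a\lambda_a+y\lambda_y$. Let $\lambda_a'$ be the component of $\lambda_a$ in $E'$. Call $\lambda$ \emph{visible} if $\lambda_1'=\dots=\lambda_r'$. For a subspace $\Lambda_0\subset\Z_2^R$ put
$$
g(\Lambda_0)=m\dim\Lambda_0-\log|\SG\Lambda_0|.
$$
A uniform matrix annihilates some member of $\SG\Lambda_0$ with probability at most $2^{-g(\Lambda_0)}$. The subspaces of dimension at most $j$ form only $r^{O(1)}$ orbits. Indeed, up to $\SG$ and bounded data, a $j$-tuple of vectors is determined by the number of blocks on which it takes each of the $2^{jk}$ possible values.

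Let $L(O)$ be the set of $w$ with $\PP(t_1=w\mid O)\geq2^{J-\eta d}\,\PP(t_1=w)$. Its density among all $w$ is at most $2^{-J+\eta d}$. Let $\mathcal E$ be the $\SG$-invariant set of matrices $Z=(X,y)$ such that
\begin{enumerate}[(a)]
\item $y\in L(O)$;
\item $g(\Lambda_0)\leq J+2\eta d$ for every subspace $\Lambda_0\subset\ker Z$ of dimension at most $j$;
\item $g(\Lambda_0)\leq\eta d$ for every such subspace on which $\lambda_y$ vanishes, and for every such subspace consisting of visible vectors.
\end{enumerate}
Each condition is likely. For (a) this is \eqref{eq:conc}. For (b), the density of the law of $Z^{\bar m}$ with respect to the uniform measure, evaluated at $Z^{\bar m}$, is distributed as $2^{F_{\bar m}}$. By \eqref{eq:conc} it is likely to be at most $2^{J+3\eta d/2}$, whereas a uniform matrix violates (b) with probability at most $r^{O(1)}2^{-J-2\eta d}$. For (c), note that $X$ is uniform, and so is $(y,S_r,\sum_at_a)$, which has the law of $(t_1,S_r,\sum_at_a)$. A subspace of either kind is thus annihilated with probability exactly $2^{-m\dim\Lambda_0}$, and the union bound applies.

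Lemma \ref{lem:finetti} now gives a subspace $W=\Lambda^\perp$ with $\dim\Lambda\leq j$ and $|\SG\Lambda|\leq2^{O(d)}$, such that at least half of $W^m$ lies in $\mathcal E$. In particular the bounds in (b) and (c) hold for the subspaces of $\Lambda$.

\medskip
\emph{Step 3: sorting the blocks.}
The \emph{colour} of the block $a$ is the linear map $\Lambda\to\Z_2^k$, $\lambda\mapsto\lambda_a$. There are at most $2^{jk}$ colours. Call a most frequent colour among the blocks $2,\dots,r$ \emph{white}, and let $\ell$ of these blocks be non-white. The colouring has at most $|GL_j|\,|\SG\Lambda|$ rearrangements under $\SG$, so
$$
\Bigl(\frac{r-1}{\ell}\Bigr)^\ell\leq\binom{r-1}{\ell}\leq2^{O(d)},\qquad\ell\leq(1-2^{-jk})(r-1).
$$
This gives first $\ell=O(d)$ and then $\ell=o(d)$, since $r/d\to\infty$. (This is where $k\geq3$ is used.)

Partition the blocks into four sets. The set $C$ consists of the block $1$ and one block of each colour occurring among $2,\dots,r$. The set $B$ consists of one further block of each colour occurring at least twice among $2,\dots,r$. The set $A$ contains all remaining non-white blocks, and enough white ones to make $|A|+|B|+|C|=\lfloor\gamma r\rfloor+1$. The set $D$ consists of the other $r'-1$ blocks, which are all white.

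The map $\lambda\mapsto((\lambda_b)_{b\in B},\lambda_y)$ is injective on $\Lambda$. Indeed, a nonzero vector in its kernel would be supported on $C$. It would span a line with $g\geq m-O(\log r)$, contrary to (c).

Let $Q$ be the law obtained by taking a uniform element of $W^m$ and permuting the blocks in $A$ uniformly at random. Then
\begin{equation}\label{eq:half}
Q(\mathcal E)\geq1/2.
\end{equation}
For $u\in\Lambda^m$ let $\chi_u(Z)=(-1)^{\langle u,Z\rangle}$. We use the same symbol for the factor of this character belonging to any set of columns. Put $\zeta=(x_B,y)$. The density of $Q$ with respect to the uniform measure is
\begin{equation}\label{eq:density}
\sum_{u\in\Lambda^m}a_u(x_A)\,\chi_u(x_{C\cup D})\,\chi_u(\zeta),
\end{equation}
where $a_u$ is the average of $\chi_u(x_A)$ over the permutations of $A$. By the injectivity just proved, the characters $\chi_u(\zeta)$ are distinct. Hence under $Q$ the blocks outside $B$ are independent and uniform, and \eqref{eq:density} is the conditional density of $\zeta$ given these blocks.

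\medskip
\emph{Step 4: two likely events.}
Let $\Lambda_u$ be the span of the rows of $u$. We claim that it is likely that
\begin{equation}\label{eq:au}
a_u(x_A)^2\leq2^{\eta d}/|\SG\Lambda_u|\qquad\text{for all }u\in\Lambda^m.
\end{equation}
By orthogonality $\E a_u^2=1/\omega_u$, where $\omega_u$ is the number of rearrangements of $u$ by permutations of $A$. With probability at least $r^{-O(1)}(\gamma/2)^\ell=2^{-o(d)}$, a random element of $\SG$ fixes $B\cup C$ pointwise and keeps the non-white blocks of $A$ inside $A$. It then takes $u$ to one of these rearrangements. Thus
$$
\omega_u\geq2^{-o(d)}|\SG u|\geq2^{-o(d)}|\SG\Lambda_u|.
$$
Row operations on $u$ do not change the law of $a_u$, so to estimate its moments we may assume that $u$ has at most $j$ nonzero rows. After dividing by the character that corresponds to colouring all of $A$ white, $a_u$ has degree at most $jk\ell$ as a real polynomial in independent signs. Bonami's inequality \cite{Bonami} states that $\|f\|_p\leq(p-1)^{s/2}\|f\|_2$ for such polynomials of degree $s$ and $p\geq2$. For fixed $p$ it gives
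$$
\PP\bigl(a_u^2>2^{\eta d/2}/\omega_u\bigr)\leq2^{-p\eta d/4+o(d)}.
$$
There are at most $2^{2jd}$ values of $u$, so taking $p>8j/\eta$ proves the claim.

Let $\mathcal F$ be the following data:
$$
\sum_{a\notin B}\pi(x_a),\qquad(x_a|_E)_{a\notin B},\qquad\sum_{a\notin B}x_a,\qquad x_A.
$$
The observation $O$ is a function of $\mathcal F$ and $x_B$. For $c\in C$, knowing $\mathcal F$ and $x_{C\setminus\{c\}}$ amounts to knowing the observation formed from the $r'$ blocks in $D\cup\{c\}$, together with some blocks independent of these. By \eqref{eq:diffuse}, the event
$$
\mathcal G=\bigl\{\PP(x_ce\mid\mathcal F,x_{C\setminus\{c\}})\leq2^{-\gamma d/2}\text{ for all }c\in C,\ 0\neq e\in E'\bigr\}
$$
is likely. Both $\mathcal G$ and \eqref{eq:au} depend only on the blocks outside $B$, so they are likely under $Q$ as well.

\medskip
\emph{Step 5: the contradiction.}
Fix a value of $\mathcal F$ satisfying \eqref{eq:au}. By \eqref{eq:density}, the measure $Q(\mathcal G,\ \zeta\in\cdot\mid\mathcal F)$ has density
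$$
\rho(\zeta)=\sum_{u\in\Lambda^m}a_ub_u\chi_u(\zeta),\qquad b_u=\E\bigl(1_{\mathcal G}\,\chi_u(x_{C\cup D})\mid\mathcal F\bigr).
$$
For a subspace $\Lambda_0\subset\Lambda$ let $Y:\Lambda_0\to\Z_2^m$ be the random linear map $\lambda\mapsto\sum_{a\in C\cup D}x_a\lambda_a$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\frac1{|\SG\Lambda_0|}\sum_{u\in\Lambda_0^m}b_u^2=2^{g(\Lambda_0)}\sum_w\PP(\mathcal G,\ Y=w\mid\mathcal F)^2.
\end{equation}
If all vectors of $\Lambda_0$ are visible, this is at most $2^{\eta d}$ by (c).

Otherwise take $\lambda\in\Lambda_0$ that is not visible, and let $e_0$ be the value of $\lambda_a'$ on the white blocks. Every colour occurs in $C$, so $\lambda_c'\neq e_0$ for some $c\in C$. Since $\mathcal F$ determines the $x_a|_E$ for $a\notin B$ and the sum $\sum_{a\in C\cup D}x_a$, the vector $Y(\lambda)$ is $x_c(\lambda_c'-e_0)$ plus a function of $\mathcal F$ and $x_{C\setminus\{c\}}$. The definition of $\mathcal G$ gives $\PP(\mathcal G,\ Y=w\mid\mathcal F)\leq2^{-\gamma d/2}$ for all $w$. By (b), the quantity \eqref{eq:parseval} is then at most $2^{J+2\eta d-\gamma d/2}$.

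Group the $u$ according to $\Lambda_u$, which takes boundedly many values, and use \eqref{eq:au}. We obtain
$$
\|\rho\|_2^2=\sum_ua_u^2b_u^2=O\bigl(2^{2\eta d}+2^{J+3\eta d-\gamma d/2}\bigr).
$$
Given $\mathcal F$, the set of $\zeta=(x_B,y)$ with $y\in L(O)$ has density at most $2^{-J+\eta d}$. By the Cauchy--Schwarz inequality,
$$
Q(\mathcal G\cap\mathcal E\mid\mathcal F)^2\leq2^{-J+\eta d}\|\rho\|_2^2=O\bigl(2^{3\eta d-J}+2^{4\eta d-\gamma d/2}\bigr).
$$
This tends to $0$, because $J>\gamma d$ and $\eta=\gamma/20$. Together with Step 4 it gives $Q(\mathcal E)\to0$, which contradicts \eqref{eq:half}.
\end{proof}

Put $h_E(r,m)=H(T_r^m\mid S_r^m)$. To use alternative (i) we need to know that this entropy is nearly maximal when the number of blocks is a large enough multiple of $d^{k-1}$.

\begin{lem}\label{lem:crude}
There is a constant $C_k$ such that $h_E(s,d)\geq N_d-1$ whenever $E\neq\Z_2^k$ and $s\geq C_kd^{k-1}$.
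\end{lem}

\begin{proof}
The \emph{bias} of a function $f$ with values in $\Z_2$ is $\E(-1)^f$. A nonzero polynomial function of degree at most $k$ is nonzero with probability at least $2^{-k}$, so its bias is at most $1-2^{1-k}$.

By a theorem of Kaufman, Lovett and Porat \cite{KLP}, for $i\geq1$ at most $2^{O(id^{k-1})}$ such functions of at most $2kd$ variables have bias at least $2^{-i}$. We recall the argument. Choose $2i+k+2$ random vectors and let $a$ run over their nonempty subsums, which are uniform and pairwise independent. By Chebyshev's inequality, for some choice of the vectors $f(x)$ is the majority value of $f(x+a)+f(x)$ outside a set of $x$ of density less than $2^{-k-1}$. These differences are determined by the chosen vectors and the derivatives of $f$ along them, which have degree less than $k$. Those data therefore determine $f$.

For a linear functional $\phi$ on the forms in $d$ variables put $f_\phi=\phi(\pi(x))+\phi(\pi(\tilde x))$. This is a polynomial function on the space of pairs of $d\times k$ matrices with $x|_E=\tilde x|_E$. Let $\beta_\phi\geq0$ be its bias. The linear map $\phi\mapsto f_\phi$ is injective. To see this, take a nonzero vector $(\epsilon_1,\dots,\epsilon_k)$ orthogonal to $E$, say with $\epsilon_1=1$. Given $x$, obtain $\tilde x$ by subtracting $\epsilon_i$ times the first column from the $i$th column, for all $i$. Then $\tilde x|_E=x|_E$ and $\pi(\tilde x)=0$. So $f_\phi=0$ forces $\phi$ to vanish on all products, and $\phi=0$.

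By Jensen's inequality and Parseval's identity, $N_d-h_E(s,d)\leq\log\sum_\phi\beta_\phi^s$. If $C_k$ is large, then
$$
\sum_{\phi\neq0}\beta_\phi^s\leq2^{O(d^{k-1})}(1-2^{1-k})^s+\sum_{i\geq1}2^{O((i+1)d^{k-1})-is}\leq1.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:entropy}
For every subspace $E\subset\Z_2^k$,
$$
h_E(r,d)\geq\min\bigl\{N_d,\ (k-\dim E)rd\bigr\}-o(d^k).
$$
\end{prop}

\begin{proof}
We use downward induction on $\dim E$, the case $E=\Z_2^k$ being trivial. Choose a complement $E'$, fix $\gamma$, and apply Proposition \ref{prop:dichotomy}. In this proof the implied constants do not depend on $\gamma$.

Suppose that (i) holds. We have $h_E(s,d)-h_E(s-1,d)=I(t_1^d;T_s^d\mid S_s^d)$. By the data processing inequality this does not increase with $s$, and for $s=r$ it is at most $\gamma d$. Lemma \ref{lem:crude} gives $h_E(r,d)\geq N_d-O(\gamma d^k)$.

Suppose that (ii) holds, and put $\tilde E=E+\langle e\rangle$ and $V=(x_a^me)_{a\leq r'}$. Then $H(V\mid S_{r'}^m)=r'm$. By symmetry of the blocks $H(V\mid O_{r'}^m)\leq r'\gamma d$, and so $H(V\mid T_{r'}^m,S_{r'}^m)\leq r'\gamma d+km$. Therefore
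$$
h_E(r',m)-h_{\tilde E}(r',m)=I(V;T_{r'}^m\mid S_{r'}^m)\geq rd-O(\gamma d^k).
$$
Adding a block increases $h_E$ by an amount between $0$ and $O(d)$. Adding a row increases it by an amount between $0$ and the number of new coefficients of the form, which is $O(d^{k-1})$. The same holds for $h_{\tilde E}$. Hence
$$
h_E(r,d)\geq h_{\tilde E}(r,d)+rd-O(\gamma d^k),
$$
and the induction hypothesis applies to $\tilde E$.

In both cases the required inequality holds for large $d$ with error $O(\gamma d^k)$, and $\gamma$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Adding independent summands does not increase the distance to the uniform law, so we may take $r=\lceil(1+\varepsilon)d^{k-1}/(k\cdot k!)\rceil$. Put $d'=\lfloor(1+\varepsilon)^{1/(k-1)}d\rfloor$. Then $krd'\geq N_{d'}-o(d^k)$, and Proposition \ref{prop:entropy}, with $E=0$ and $d'$ in place of $d$, gives
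$$
H(T_r^{d'})\geq N_{d'}-o(d^k).
$$

For each $k$-element subset $\Sigma$ of the last $d'-d+k$ variables, call the coefficient in $T_r^{d'}$ of the product of these variables \emph{special}. Setting all variables outside $\Sigma$ and the first $d-k$ equal to zero gives a copy of $T_r^d$ with exactly one special coefficient. Let $1-\vartheta$ be the conditional entropy of this coefficient given the other coefficients of the copy. It does not depend on $\Sigma$. Listing the non-special coefficients first and using the chain rule, we get
$$
H(T_r^{d'})\leq N_{d'}-\vartheta\binom{d'-d+k}{k}.
$$
Hence $\vartheta=o(1)$.

Let $p$ be the law of $T_r^d$. By Pinsker's inequality, translation by a monomial in $k$ distinct variables changes $p$ by $o(1)$ in the $\ell^1$-norm. By $GL_d$-invariance the same holds for every product of $k$ linearly independent linear forms. The columns of a uniform $d\times k$ matrix $x$ are likely to be independent, so
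$$
\E_x\sum_f\Bigl(\sqrt{p(f+\pi(x))}-\sqrt{p(f)}\Bigr)^2=o(1).
$$
For every nonzero functional $\phi$ we have $\E_x(-1)^{\phi(\pi(x))}\leq1-2^{1-k}$. By Parseval's identity, the left side is therefore at least $2^{2-k}$ times the squared $\ell^2$-distance from $\sqrt p$ to the constant functions. That distance tends to $0$. By the Cauchy--Schwarz inequality, so does the $\ell^1$-distance from $p$ to the uniform law.
\end{proof}

{\sc Remark:} For $k\geq3$ the argument determines the leading term of $\mu_k(n)$ only. We have not estimated the rate of convergence in Theorem \ref{thm:main}(b). For a given $n$, an explicit upper bound is the one in Theorem \ref{thm:main}(c).

\begin{thebibliography}{99}

\bibitem{AbbeSandon} E. Abbe, C. Sandon, \emph{A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

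\bibitem{ASW} E. Abbe, A. Shpilka, A. Wigderson, \emph{Reed--Muller codes for random erasures and errors}, IEEE Trans. Inform. Theory 61 (2015), 5229--5252.

\bibitem{Bonami} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.

\bibitem{CLM} F. R. Cohen, T. J. Lada, J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{ConnerFloyd} P. E. Conner, E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{CrowleyGrant} D. Crowley, M. Grant, \emph{Immersed but not embedded homology classes}, arXiv:2412.15359.

\bibitem{GrantSzucs} M. Grant, A. Sz\H ucs, \emph{On realizing homology classes by maps of restricted complexity}, Bull. London Math. Soc. 45 (2013), 329--340.

\bibitem{GST} M. Grant, A. Sz\H ucs, T. Terpai, \emph{Realizing homology classes up to cobordism}, arXiv:1602.05759.

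\bibitem{KLP} T. Kaufman, S. Lovett, E. Porat, \emph{Weight distribution and list-decoding size of Reed--Muller codes}, IEEE Trans. Inform. Theory 58 (2012), 2689--2696.

\bibitem{KS} U. Koschorke, B. Sanderson, \emph{Self-intersections and higher Hopf invariants}, Topology 17 (1978), 283--290.

\bibitem{Kraines} D. Kraines, \emph{On excess in the Milnor basis}, Bull. London Math. Soc. 3 (1971), 363--365.

\bibitem{KMS} P. H. Kropholler, S. Mohseni Rajaei, J. Segal, \emph{Invariant rings of orthogonal groups over $\F_2$}, Glasgow Math. J. 47 (2005), 7--54.

\bibitem{KKMPSU} S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c Sa\c so\u glu, R. Urbanke, \emph{Reed--Muller codes achieve capacity on erasure channels}, IEEE Trans. Inform. Theory 63 (2017), 4298--4316.

\bibitem{Milnor} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958), 150--171.

\bibitem{ReevesPfister} G. Reeves, H. D. Pfister, \emph{Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity}, IEEE Trans. Inform. Theory 70 (2024), 920--949.

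\bibitem{Serre} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\end{thebibliography}

\end{document}
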